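\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\M}{\mathfrak M}
\newcommand{\ii}{\mathfrak i}
\newcommand{\eps}{\epsilon}

\title{Unknown deformations in white noise:\\ an oracle inequality for Gaussian deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe random curves in white noise of fixed level and wish to recover their law $\mu$ in Wasserstein distance. The curves lie in an unknown compact subset $S$ of a Sobolev ball, such as the set of all deformations of a template. We prove that, for every $S$, this problem is at most polynomially harder than the linear inverse problem faced by an oracle who knows $S$. The main result is an inverse inequality: a law that cannot be distinguished from $\mu$ with $N^{4+o(1)}$ observations is as close to $\mu$ as the oracle's minimax risk with $N$ observations, up to logarithms. The exponent $4$ is optimal.

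As a consequence, one Dirichlet process posterior contracts at a polynomial rate whenever the oracle has one, and a spectral algorithm then recovers $\mu$ in polynomial time. This happens almost surely after a small random perturbation of any Lipschitz family with finitely many parameters. In the Shape Invariant Model, we characterise the shapes for which the shape and the shift law can be recovered at a polynomial rate.
\end{abstract}

\section{Introduction}

A deformable model describes each observed curve as a random transformation of a template, corrupted by noise. The simplest one is the Shape Invariant Model (SIM), where the transformations are translations. Bontemps and Gadat \cite{BG} studied it at a fixed noise level, with both the shape $f$ and the shift law $g$ unknown. Their posterior contracts at a polynomial rate around the law of the observations, but they obtain only logarithmic rates for $f$ and $g$. They ask whether a polynomial rate returns when shapes are compared modulo translation, and they raise the question of algorithms. The obstacle is the inversion of the map from the latent objects to the law of the data.

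When the template and the family of deformations are known, this map is linear: the unknown is a probability measure on a known set $S$ of curves. Otherwise $S$ must be found too, and the problem becomes a nonlinear one. This work compares the two problems for an arbitrary $S$.

The available results on such inversions fall into three groups. For general mixing laws, Gaussian deconvolution has logarithmic Wasserstein rates \cite{DM,Ng}; see \cite{NW} for a survey of inverse bounds and \cite{NLBH} for faster, but still subpolynomial, recovery of local features. Manifold estimation under Gaussian noise is also logarithmically hard in the worst case \cite{GPVW}; see \cite{FILN} for an algorithm. Second, polynomial rates are known for finitely parametrised latent structures, such as finite mixtures \cite{HK,WY,DWYZ} and, locally, piecewise linear curves \cite{LK}. Third, they are known for the template when the group is known and its Fourier analysis can be used \cite{BiG,BNR,DFZ,ALSS}. On the computational side, spectral methods recover nondegenerate finite mixtures \cite{HsK}. The algorithms of \cite{GKL,DD} need no such condition, but their guarantees concern the law of the \emph{noisy} observations.

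We assume no group, no parametrisation and no bound on the number of atoms. To our knowledge, no comparison between known and unknown support was available in this generality. Its closest ancestors are qualitative. Vandermeulen and Scott \cite{VS} showed that four observations per group determine a finite mixture of linearly independent components among all finite mixtures. Flat moment sequences have a unique representing measure \cite{CF}, and density of polynomials in a weighted space implies determinacy \cite{Fu}. Theorem \ref{theo:rigid} below is a quantitative statement of this kind for arbitrary measures. It rests on a multiscale decoding argument which uses only polynomials of degree four.

The paper is divided as follows. Section \ref{sec:model} gives the model and the results. Section \ref{sec:proof} proves the inverse inequality and the posterior contraction. Section \ref{sec:algo} describes the algorithm, and Section \ref{sec:deform} treats the SIM and generic families of deformations. Some open questions close the paper, and the technical lemmas are proved in the appendices.

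\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Random curves in white noise}
A real curve is identified with its sequence $x\in\ell^2$ of coefficients in the trigonometric basis. We fix $s\ge1/4$ and $L\ge1$, and set
\[
\cE:=\Big\{x\in\ell^2:\ \sum_{k\ge1}k^{2s}x_k^2\le L^2\Big\}.
\]
We write $\M(S)$ for the set of probability measures on $S$. The observations are
\begin{equation}\label{eq:model}
Y_i=X_i+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $X_i$ have law $\mu\in\M(\cE)$, the $\xi_i$ have law $\gamma=\mathcal N(0,1)^{\otimes\mathbb N}$, and all are independent. The law of $Y_i$ is $\PP_\mu$. The loss is the Wasserstein distance $W_1(\mu,\nu)=\sup_h\int h\,d(\mu-\nu)$, where $h$ ranges over the $1$-Lipschitz functions on $\ell^2$. Unless stated otherwise, the constants $c,C$ and those hidden in $\lesssim$ depend only on $s$, $L$ and the fixed exponents of the statement at hand. They never depend on $S$.

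\paragraph{Deformable models}
These correspond to $X_i=F(\tau_i)$, where $F(t)$ is the template deformed by the parameter $t$ and the $\tau_i$ have law $g$. Then $\mu$ is carried by the image $S$ of $F$. In the SIM, $t\in\T=\R/\mathbb Z$ and $F(t)=f^{-t}:=f(\cdot-t)$, and we write $\mu_{f,g}$ for $\mu$.

\paragraph{The oracle}
For a nonempty compact $S\subset\cE$ and $N\ge1$, let
\[
\cR_S(N):=\inf_{\hat\mu}\sup_{\mu\in\M(S)}\EE_\mu W_1(\hat\mu,\mu),\qquad \rho_S(N):=\cR_S(N)+N^{-1/2},
\]
where $\hat\mu$ uses $\lceil N\rceil$ observations and may depend on $S$.

We denote by $\dim S\in[1,\infty]$ the smallest $D\ge1$ such that, for all $R>0$, every $R$-separated subset of $S$ has at most $e^D$ points in each ball of radius $3R$. This is a version of the doubling dimension. It is finite, for example, for bi-Lipschitz images of compact manifolds.

\subsection{Notations on mixture models}

The density of $\PP_\mu$ with respect to $\gamma$ is $p_\mu(y)=\int e^{\langle x,y\rangle-\|x\|^2/2}d\mu(x)$. The Hellinger distance is $d_H(\PP_\mu,\PP_\nu)=\|\sqrt{p_\mu}-\sqrt{p_\nu}\|_{L^2(\gamma)}$. Recall that testing $\PP_\mu$ against $\PP_\nu$ takes a number of observations of order $d_H^{-2}$.

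Multi-indices $\alpha$ are finitely supported, and $H_\alpha$ are the Hermite polynomials, so that $\EE_\mu H_\alpha(Y)=\int x^\alpha d\mu$. For a signed measure $\sigma$ on $\cE$ and $t>0$, we set
\[
\|\sigma\|_t^2:=\iint e^{t\langle x,y\rangle}d\sigma(x)d\sigma(y)=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}\Big(\int x^\alpha d\sigma\Big)^2 .
\]
Let $\Gamma(x):=(3^{|\alpha|/2}x^\alpha/\sqrt{\alpha!})_\alpha$. Then $\langle\Gamma(x),\Gamma(y)\rangle=e^{3\langle x,y\rangle}$, the map $\Gamma$ is bounded and Lipschitz on $\cE$, and $\|\sigma\|_3=\|\int\Gamma d\sigma\|$. We call $\cA$ the Hilbert space of functions $\phi_a=\langle a,\Gamma(\cdot)\rangle$ on $\cE$, with norm $\|\phi_a\|_\cA=\|a\|$. The Cauchy--Schwarz inequality applied to $\Gamma^{\otimes m}$ gives
\begin{equation}\label{eq:product}
\Big|\int\phi_1\cdots\phi_m\,d\sigma\Big|\le\|\sigma\|_{3m}\prod_{l=1}^m\|\phi_l\|_\cA\qquad(\phi_1,\dots,\phi_m\in\cA).
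\end{equation}

\subsection{Bayesian prior}

Let $\cE_k$ be the section of $\cE$ by the first $k$ coordinates. The prior $\Pi$ on $\M(\cE)$ is the Dirichlet process with base measure $\sum_{k\ge1}2^{-k}\mathrm{Unif}(\cE_k)$. It depends neither on $n$ nor on $S$, and it contains no notion of template or deformation.

\subsection{Main results}

\subsubsection{The inverse inequality}

\begin{theo}\label{theo:inverse}
For each $\eta>0$ there are $c,C>0$ with the following property. Let $S\subset\cE$ be compact and $N\ge3$, and put $\rho=\rho_S(N)$ and $D=\min(\dim S,\log N)$. For all $\mu\in\M(S)$ and all $\nu\in\M(\cE)$:

i) if $d_H(\PP_\mu,\PP_\nu)\le cN^{-2-\eta}$, then $W_1(\mu,\nu)\le CD\rho\log(2+1/\rho)$;

ii) if $d_H(\PP_\mu,\PP_\nu)\le cN^{-6-\eta}$, then $W_1(\mu,\nu)\le CD\rho$.

\noindent Statement i) is false if $2+\eta$ is replaced by any number smaller than $2$.
\end{theo}

The quantity $\rho$ involves only pairs of measures on $S$. The competitor $\nu$ is arbitrary and may be singular with respect to all of them. In terms of sample sizes, i) compares $N$ observations for the oracle with $N^{4+2\eta}$ observations without the oracle.

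\subsubsection{Posterior contraction}

\begin{theo}\label{theo:bayes}
Let $S\subset\cE$ be compact, $\mu^0\in\M(S)$ and $0<a<s/(4s+4)$. Put $\rho_n=\rho_S(n^a)$ and $D_n=\min(\dim S,\log n)$. Then, in $\PP_{\mu^0}$ probability,
\[
\Pi\big(\nu:\ W_1(\nu,\mu^0)\le CD_n\rho_n\log(2+1/\rho_n)\ \big|\ Y_1,\dots,Y_n\big)\longrightarrow1 .
\]
If $a<s/(12s+12)$, the factor $\log(2+1/\rho_n)$ can be removed.
\end{theo}

Thus the posterior has a polynomial rate on every $S$ for which the oracle has one. Suppose instead that $\dim S<\infty$ and $\rho_S(N)=O(\rho_S(N^2))$, as is the case for logarithmic rates. Then the posterior attains the oracle rate $\rho_S(n)$ itself, up to a constant.

\subsubsection{Polynomial time}

We count operations on real numbers, and regard the diagonalisation of a symmetric matrix as a polynomial-time operation.

\begin{theo}\label{theo:algo}
There is an algorithm which, given $s$, $L$, $\delta\in(0,1)$ and $Y_1,\dots,Y_n$, builds a law $\hat\mu$ and samples from it in time polynomial in $n$ and $1/\delta$. For every compact $S\subset\cE$,
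\[
\rho_S\big(n^{s/(3s+6)}\big)\le\delta^{3+5/(2s)}\quad\Longrightarrow\quad\sup_{\mu\in\M(S)}\EE_\mu W_1(\hat\mu,\mu)\le C\delta .
\]
\end{theo}

Hence $\M(S)$ can be learned in polynomial time without knowing $S$ if and only if it can be learned from polynomially many observations with $S$ known and unlimited computation.

\subsubsection{Deformable models}

The polynomial case is typical among families of finite smoothness, whatever their number of parameters. Let $(e_j)_{j\ge1}$ be the real trigonometric basis of $L^2(\T^d)$, ordered by increasing frequency.

\begin{proposition}\label{prop:generic}
Let $F^0:\T^d\to\frac12\cE$ be Lipschitz and let $(U_{lj})$ be independent uniform signs. Define $F$ by its coordinates
\[
F_l(t):=F^0_l(t)+\varsigma\,l^{-s-3/4}\sum_{j\ge1}j^{-3}U_{lj}e_j(t),
\]
where $\varsigma>0$ is any number small enough for $F$ to take its values in $\cE$. There is $b=b(s,d)>0$ such that, almost surely, $S=F(\T^d)$ satisfies $\rho_S(N)=O(N^{-b})$.
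\end{proposition}

For the SIM we obtain an answer for each individual shape. Assume that $s\ge1$, that the translates of $f$ lie in $\cE$, and that the minimal period of $f$ is $1$. With $\theta_l$ the complex Fourier coefficients of $f$, define for $k\ge1$
\begin{equation}\label{eq:lambda}
\lambda_k:=\int_0^1e^{\langle f,f^{-t}\rangle}\cos(2\pi kt)\,dt=\sum_{j\ge1}\frac1{j!}\sum_{l_1+\dots+l_j=k}|\theta_{l_1}\cdots\theta_{l_j}|^2,
\end{equation}
and $K_f(N):=\min\{k\ge1:\lambda_k\le1/N\}$. Pairs are compared modulo translation:
\[
d\big((f,g),(\tilde f,\tilde g)\big):=\inf_{t\in\T}\big\{\|\tilde f^{-t}-f\|+W_1(\tilde g_t,g)\big\},
\]
where $\tilde g_t$ is the law of $\tau-t$ for $\tau\sim\tilde g$. This loss dominates the Fr\'echet distance $\inf_t\|\tilde f^{-t}-f\|$ of \cite{BG}. To each $\nu$ we attach, measurably, a pair $(f_\nu,g_\nu)$ which minimises $W_1(\nu,\mu_{\tilde f,\tilde g})$ up to $1/n$.

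\begin{theo}\label{theo:sim}
i) There is $C_f<\infty$ such that, for every $g\in\M(\T)$, in probability under $\PP_{\mu_{f,g}}$,
\[
\Pi\Big(\nu:\ d\big((f,g),(f_\nu,g_\nu)\big)\le C_f/K_f(n^{1/125})\ \Big|\ Y_1,\dots,Y_n\Big)\longrightarrow1 .
\]

ii) For any estimator of $(f,g)$, even one that knows $f$, there is $g$ under which the loss is at least $1/(8\pi K_f(n^3))$ with probability at least $1/2-o(1)$.

\noindent In particular, $(f,g)$ can be recovered at a polynomial rate, uniformly in $g$, if and only if
\begin{equation}\label{eq:criterion}
\exists\,c,\beta>0\quad\forall k\ge1\qquad\lambda_k\ge ck^{-\beta}.
\end{equation}
\end{theo}

The expectation of \cite{BG} about the Fr\'echet distance therefore holds at every shape satisfying \eqref{eq:criterion}, with no condition on $g$. The constant depends on $f$, so there is no conflict with their minimax lower bound. All $\lambda_k$ are positive, because the spectrum of $f$ generates $\mathbb Z$, and \eqref{eq:lambda} gives the following examples.
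\begin{itemize}
\item Condition \eqref{eq:criterion} holds if $|\theta_k|\ge k^{-\beta}$ for large $k$. By the four-square theorem, it also holds if merely $|\theta_{k^2}|\ge ck^{-\beta}$ for all $k\ge1$.
\item If $|\theta_k|\asymp e^{-b|k|}$, then $\log(1/\lambda_k)\asymp k$ for large $k$. Both bounds are of order $1/\log n$.
\item If $f$ is a trigonometric polynomial, then $\log(1/\lambda_k)\asymp k\log k$ for large $k$. Both bounds are of order $\log\log n/\log n$.
\end{itemize}

\section{Proof of Theorem \ref{theo:inverse} and Theorem \ref{theo:bayes}}\label{sec:proof}

We first show that a small oracle risk forces Lipschitz functions on $S$ to be close to elements of $\cA$ of moderate norm. These approximations say nothing outside $S$, where $\nu$ may live. The main step, in Section \ref{sec:rigid}, removes this difficulty.

\subsection{Link between the Hellinger distance and moments}

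The next two lemmas are proved in Appendix \ref{app:dist}. Comparisons like the first one are familiar for Gaussian mixtures; see \cite{BNR,DWYZ}.

\begin{lemma}\label{lem:compare}
For $\mu,\nu\in\M(\cE)$,
\[
\|\mu-\nu\|_{1/3}^2\lesssim d_H^2(\PP_\mu,\PP_\nu)\le\int\frac{(p_\mu-p_\nu)^2}{p_\nu}d\gamma\lesssim\|\mu-\nu\|_3^2 .
\]
For fixed $t>0$ and $\eta\in(0,1)$, we have $\|\mu-\nu\|_t\lesssim d_H(\PP_\mu,\PP_\nu)^{1-\eta}$. Finally, $\EE_\mu H_\alpha(Y)^2\lesssim3^{|\alpha|}\alpha!$.
\end{lemma}

For $K\ge1$, let $\cI_K:=\{\alpha:\prod_k(2k)^{\alpha_k}\le K\}$, and let $\Gamma_K$ keep the coordinates of $\Gamma$ in $\cI_K$.

\begin{lemma}\label{lem:dimension}
For fixed $\eta>0$, we have $|\cI_K|\lesssim K^{1+\eta}$ and $\sup_\cE\|\Gamma-\Gamma_K\|\lesssim K^{-s}$.
\end{lemma}

\subsection{From the oracle risk to approximation}

The following duality between two-point bounds and linear estimators is in the spirit of \cite{DL,JN}.

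\begin{lemma}\label{lem:dual}
Let $N\ge1$, $\eps=N^{-1/2}$ and $r=C_0\rho_S(N)$, with $C_0\ge1$ large enough. Then:
\begin{itemize}
\item[(A)] for each $1$-Lipschitz $h:S\to\R$ there is $\phi\in\cA$ with $\sup_S|h-\phi|\le r$ and $\|\phi\|_\cA\le r/\eps+\sup_S|h|$.
\end{itemize}
Moreover, every $4r$-separated subset of $S$ has at most $CN$ points.
\end{lemma}

\begin{proof}
Write $\cR=\cR_S(N)$ and let $\mu,\mu'\in\M(S)$. If $\|\mu-\mu'\|_3\le c\eps$, Lemma \ref{lem:compare} shows that the laws of $\lceil N\rceil$ observations are within $1/2$ in total variation. Le Cam's two-point bound then gives $W_1(\mu,\mu')\le4\cR$. For a general pair, replacing $\mu'$ by $\mu+t(\mu'-\mu)$ with $t\in(0,1]$ multiplies both distances by $t$. Hence
\[
W_1(\mu,\mu')\le4\cR+B\|\mu-\mu'\|_3,\qquad B:=4\cR/(c\eps).
\]
It follows that
\[
\sup_{\mu,\mu'\in\M(S)}\ \inf_{\|\phi\|_\cA\le B}\int(h-\phi)\,d(\mu-\mu')\le4\cR .
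\]
Both sets are convex and weakly compact, and the integral is affine and continuous in each argument. By the minimax theorem, there is $\phi$ of norm at most $B$ such that the oscillation of $h-\phi$ on $S$ is at most $4\cR$. We add to $\phi$ the value of $h-\phi$ at one point of $S$, whose modulus is at most $\sup_S|h|+CB$. This proves (A).

Let $x_1,\dots,x_M\in S$ be $4r$-separated. By averaging, there are signs with $\|\sum_i\varsigma_i\Gamma(x_i)\|\lesssim\sqrt M$. The values $h(x_i)=2r\varsigma_i$ extend to a $1$-Lipschitz function bounded by $2r$. By (A), $Mr\le\sum_i\varsigma_i\phi(x_i)\lesssim(r/\eps)\sqrt M$, that is, $M\lesssim N$.
\end{proof}

\subsection{From one moment to four}\label{sec:rigid}

The next result does not involve Gaussian noise. In this subsection, $\cX$ is any closed subset of the ball of radius $L$ of $\ell^2$, and constants depend only on $L$. The space $\cA$ is any Hilbert space of bounded Borel functions on $\cX$ such that $\|1\|_\cA\le1$ and $\|\langle v,\cdot\rangle\|_\cA\le\|v\|$ for all $v$.

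\begin{theo}\label{theo:rigid}
Let $S\subset\cX$ be compact, $0<\eps\le\min(r,1)$, $D\ge1$ and $m\in\{4,12\}$. Let $\mu\in\M(S)$ and $\nu\in\M(\cX)$. Assume (A), as well as:
\begin{itemize}
\item[(D)] for $R\ge4r$, every $R$-separated subset of $S$ has at most $e^D$ points in each ball of radius $3R$;
\item[(M)] $|\int\phi_1\cdots\phi_m\,d(\mu-\nu)|\le\eps^m\prod_l\|\phi_l\|_\cA$ for all $\phi_l\in\cA$, and $|\int\|x\|^2d(\mu-\nu)|\le\eps^2$.
\end{itemize}
Then $W_1(\mu,\nu)\lesssim Dr\log(2+1/r)$ if $m=4$, and $W_1(\mu,\nu)\lesssim Dr$ if $m=12$.
\end{theo}

The idea is to encode a point of $S$ by its approximate location at each dyadic scale. On $S$, the codes of consecutive scales agree, and together they reproduce the point. Both facts are expressed by polynomials of low degree in elements of $\cA$. By (M) they remain true on average under $\nu$, so that a draw from $\nu$ can be decoded into a nearby point of $S$.

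\paragraph{Partitions of unity}
A \emph{$\Lambda$-partition} is a finite family $\Psi=(\psi_a)_{a\in A}$ of nonnegative functions on $S$, with $\sum_a\psi_a^2=1$, which has the following structure. The set $A$ splits into blocks $B$ with weights $\pi_B>0$ summing to $1$. Within a block, the functions $\psi_a/\sqrt{\pi_B}$ are $\Lambda$-Lipschitz and bounded by $2$, and at each point at most one of them is nonzero.

The next two lemmas are proved in Appendix \ref{app:tools}. The first uses the random partitions of \cite{CKR}, averaged as in \cite{LN}.

\begin{lemma}\label{lem:partition}
Under (D), for each $R\ge4r$ there are a $(CD/R)$-partition and centres $x_a\in S$ such that $\psi_a(x)=0$ whenever $\|x-x_a\|>2R$. The bound $2$ in the definition can be replaced by $\sqrt2$.
\end{lemma}

\begin{lemma}\label{lem:vector}
Under (A), for each $\Lambda$-partition there are $u_a\in\cA$, with $u_a=0$ when $\psi_a=0$ identically, such that
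\[
\sup_S\sum_a(u_a-\psi_a)^2\le(2\Lambda r)^2,\qquad\sum_a\|u_a\|_\cA^2\le(2\Lambda r/\eps+2)^2 .
\]
\end{lemma}

\paragraph{Scales}
Put $R_j=2^{-j}L$ and $\delta_j=Dr/R_j$. Let $J$ be the largest integer with $R_J\ge4Dr$. We may assume $J\ge1$, since otherwise $W_1\le2L\lesssim Dr$. For $0\le j\le J$,
\begin{equation}\label{eq:scales}
\eps/L\le\delta_j\le1/4,\qquad R_J\le8Dr,\qquad\sum_{j=0}^JR_j\delta_j^2\le Dr .
\end{equation}
For $1\le j\le J$, let $\Psi^j$, indexed by $A_j$, be given by Lemma \ref{lem:partition} with $R=R_j$. Let $\Psi^0$ consist of the single function $1$, with any centre $x_0\in S$. Define
\[
E_j:=\{(a,b)\in A_{j-1}\times A_j:\ \|x_a-x_b\|\le6R_j\}.
\]
The product $\Psi^{j-1}\otimes\Psi^j$ is a $(CD/R_j)$-partition whose coordinates outside $E_j$ vanish.

Given real arrays $w^j$ that vanish outside $E_j$, and a map $h$ from $\cX$ to a Hilbert space, we set
\begin{equation}\label{eq:Q}
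Q_h:=h(x_0)+\sum_{j=1}^JT_j,\qquad T_j:=\sum_{(a,b)\in E_j}w^j_{ab}\big(h(x_b)-h(x_a)\big).
\end{equation}

\begin{lemma}[Decoding]\label{lem:decode}
Let $p^j$ be a probability vector on $A_j$ and $z_j\in S$, for $0\le j\le J$. Suppose that for $1\le j\le J$,
\[
\|w^j-p^{j-1}\otimes p^j\|_1\le\kappa_j,\qquad p^j\{b:\|x_b-z_j\|>6R_j\}\le\kappa_j .
\]
Then there is $k\in\{0,\dots,J\}$ such that, for every $1$-Lipschitz $h$,
\[
\|Q_h-h(z_k)\|\lesssim R_J+\sum_{j=1}^JR_j\kappa_j .
\]
\end{lemma}

\begin{proof}
Call $b\in A_j$ \emph{good} if $\|x_b-z_j\|\le6R_j$. Put $\tilde x_b=x_b$ if $b$ is good and $\tilde x_b=z_j$ otherwise. Let $\bar h_j=\sum_bp^j_bh(\tilde x_b)$. The only element of $A_0$ is good, so $\bar h_0=h(x_0)$, and we set $\kappa_0=0$. Let $k\le J$ be the largest index such that $\kappa_0,\dots,\kappa_k\le1/4$.

Let $1\le j\le k$, and let $G_j$ be the set of pairs in $E_j$ with two good entries. Under $p^{j-1}\otimes p^j$, the complement of $G_j$ has mass at most $2\kappa_j+\kappa_{j-1}<1$. So $G_j$ is nonempty, which gives $\|z_j-z_{j-1}\|\le24R_j$. Therefore $\|\tilde x_a-\tilde x_b\|\le42R_j$ for \emph{all} $(a,b)\in A_{j-1}\times A_j$. Now
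\[
\bar h_j-\bar h_{j-1}=\sum_{a,b}p^{j-1}_ap^j_b\big(h(\tilde x_b)-h(\tilde x_a)\big).
\]
Replacing $w^j_{ab}$ by $p^{j-1}_ap^j_b$ changes $T_j$ by at most $6R_j\kappa_j$. The resulting sum and the one above have the same terms on $G_j$. Hence
\[
\|T_j-(\bar h_j-\bar h_{j-1})\|\le6R_j\kappa_j+48R_j(2\kappa_j+\kappa_{j-1}).
\]
For $j>k$ we use $\|T_j\|\le6R_j(1+\kappa_j)$. Summing over $j$, and using $\|\bar h_k-h(z_k)\|\le6R_k$, we get $\|Q_h-h(z_k)\|\lesssim R_k+\sum_jR_j\kappa_j$. Finally, either $k=J$ or $R_k\le8R_{k+1}\kappa_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rigid}]
\emph{Point 1: codes.}
The \emph{cost} of a function $P$ is the infimum of $\sum_i\prod_l\|\phi_{i,l}\|_\cA$ over all ways of writing $P=\sum_i\prod_l\phi_{i,l}$ as a finite sum of products of at most $m$ elements of $\cA$. Since $\|1\|_\cA\le1$, assumption (M) yields
\begin{equation}\label{eq:transfer}
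\Big|\int P\,d(\mu-\nu)\Big|\le\eps^m\,\mathrm{cost}(P).
\end{equation}
Let $u^j$ and $v^j$ be the approximations of $\Psi^j$ and $\Psi^{j-1}\otimes\Psi^j$ given by Lemma \ref{lem:vector}, with $u^0=1$. By \eqref{eq:scales},
\begin{equation}\label{eq:codes}
\begin{gathered}
\|u^j-\Psi^j\|+\|v^j-\Psi^{j-1}\otimes\Psi^j\|\lesssim\delta_j\quad\text{on }S,\\
\sum_b\|u^j_b\|_\cA^2+\sum_{a,b}\|v^j_{ab}\|_\cA^2\lesssim(\delta_j/\eps)^2 .
\end{gathered}
\end{equation}
Here and below, the norm of an array is the Euclidean norm at a given point of $\cX$. Put $n_j=\|u^j\|^2$ and $\bar u^j=u^j/\sqrt{n_j}$, with $\bar u^j$ a fixed unit vector where $n_j=0$. Put $p^j_b=(\bar u^j_b)^2$. These functions are defined on all of $\cX$.

\medskip
\emph{Point 2: polynomial weights.}
We build arrays of functions $w^j$ that vanish outside $E_j$. Their entries will be sums of products of at most $m/2$ elements of $\cA$, with total cost $\lesssim(\delta_j/\eps)^{m/2}$. The defect $\kappa_j:=\|w^j-p^{j-1}\otimes p^j\|_1$ will satisfy
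\begin{equation}\label{eq:defect}
\sup_S\kappa_j+\int\kappa_j\,d\nu\lesssim\begin{cases}\delta_j&\text{if }m=4,\\ \delta_j^2&\text{if }m=12.\end{cases}
\end{equation}
Let $N_j:=(n_{j-1}-1)^2+(n_j-1)^2$. By \eqref{eq:codes}, $N_j\lesssim\delta_j^2$ on $S$.

If $m=4$, we take $w^j_{ab}=(v^j_{ab})^2$ and consider
\[
P_j:=\|v^j-u^{j-1}\otimes u^j\|^2+N_j .
\]
By \eqref{eq:codes}, $P_j\lesssim\delta_j^2$ on $S$. Expanding the squares and applying Cauchy--Schwarz gives $\mathrm{cost}(P_j)\lesssim(\delta_j/\eps)^4$. So \eqref{eq:transfer} yields $\int P_jd\nu\lesssim\delta_j^2$. Since $\sqrt{n_{j-1}n_j}$ lies between $n_{j-1}$ and $n_j$, we have everywhere
\[
e:=\|v^j-\bar u^{j-1}\otimes\bar u^j\|\le\sqrt{P_j}+|\sqrt{n_{j-1}n_j}-1|\le2\sqrt{P_j}.
\]
By Cauchy--Schwarz again, $\kappa_j\le e(2+e)\le4\sqrt{P_j}+4P_j$. This proves \eqref{eq:defect}.

If $m=12$, we take $w^j_{ab}=(u^{j-1}_au^j_b)^2(3-n_{j-1}-n_j)$ on $E_j$ and consider
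\[
P_j:=\sum_{(a,b)\notin E_j}(u^{j-1}_au^j_b)^2+N_j+N_j^2 .
\]
Again $P_j\lesssim\delta_j^2$ on $S$, and $\mathrm{cost}(P_j)\lesssim(\delta_j/\eps)^8$, so $\int P_jd\nu\lesssim\delta_j^2$. We have
\[
\kappa_j\le\big|n_{j-1}n_j(3-n_{j-1}-n_j)-1\big|+(p^{j-1}\otimes p^j)(E_j^c).
\]
As a polynomial in $n_{j-1}-1$ and $n_j-1$, the first term has only monomials of degree $2$ and $3$. It is thus $\lesssim N_j+N_j^2$. The second term is at most $4P_j$: this is trivial if $N_j>1/4$, and otherwise $n_{j-1},n_j\ge1/2$. So $\kappa_j\lesssim P_j$, and \eqref{eq:defect} follows.

In both cases, the bound on the cost of $w^j$ follows from \eqref{eq:codes}.

\medskip
\emph{Point 3: decoding.}
Let $\Delta=DrJ$ if $m=4$ and $\Delta=Dr$ if $m=12$. With these weights, \eqref{eq:Q} defines a function $Q_h(y)$ of $y\in\cX$. We write $Q$ for $Q_h$ when $h$ is the identity. Put $\mathrm{err}(y)=R_J+\sum_jR_j\kappa_j(y)$. By \eqref{eq:scales} and \eqref{eq:defect},
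\begin{equation}\label{eq:err}
\sup_S\mathrm{err}+\int\mathrm{err}\,d\nu\lesssim\Delta .
\end{equation}

First let $y\in S$. Then $\|\bar u^j-\Psi^j\|\le2\|u^j-\Psi^j\|\lesssim\delta_j$ at $y$. Hence $p^j$ gives mass $\lesssim\delta_j^2$ to the centres at distance more than $6R_j$ from $y$. We apply Lemma \ref{lem:decode} with all $z_j=y$ and with $\kappa_j(y)+C\delta_j^2$ in place of $\kappa_j$. For every $1$-Lipschitz $h$, this gives
\begin{equation}\label{eq:onS}
\sup_{y\in S}\|Q_h(y)-h(y)\|\lesssim\Delta .
\end{equation}

Now let $y\in\cX$ be arbitrary. Since $(p^{j-1}\otimes p^j)(E_j^c)\le\kappa_j$, some $a\in A_{j-1}$ satisfies $p^j\{b:\|x_b-x_a\|>6R_j\}\le\kappa_j$. We take $z_j=x_a$, and $z_0=x_0$. Lemma \ref{lem:decode} provides one point $z\in S$ with $\|Q_h(y)-h(z)\|\lesssim\mathrm{err}(y)$ for all $1$-Lipschitz $h$, including the identity. For a real $1$-Lipschitz $h$, we deduce
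\begin{equation}\label{eq:offS}
|h(y)-Q_h(y)|\le\|y-z\|+|h(z)-Q_h(y)|\le\|y-Q(y)\|+C\,\mathrm{err}(y).
\end{equation}

\medskip
\emph{Point 4: conclusion.}
For $h$ $1$-Lipschitz, $Q_h-h(x_0)$ is a finite sum of terms $c\,\phi_1\cdots\phi_l$, with $l\le m/2$ and vector coefficients $c$, such that
\[
\sum\|c\|\prod_i\|\phi_i\|_\cA\lesssim\sum_jR_j(\delta_j/\eps)^{m/2}\le Dr\,\eps^{-m/2}.
\]
The last quantity is at least $1$. Hence $\|Q(y)\|^2-2\langle y,Q(y)\rangle$ has cost $\lesssim(Dr)^2\eps^{-m}$. By \eqref{eq:transfer}, the second part of (M), and \eqref{eq:onS},
\[
\int\|y-Q(y)\|^2d\nu\le\int\|y-Q(y)\|^2d\mu+\eps^2+C(Dr)^2\lesssim\Delta^2 .
\]
Let $h$ be real and $1$-Lipschitz. The last bound, \eqref{eq:offS} and \eqref{eq:err} give $\int|h-Q_h|d\nu\lesssim\Delta$. By \eqref{eq:onS}, $\int|h-Q_h|d\mu\lesssim\Delta$. By \eqref{eq:transfer}, $|\int Q_h\,d(\mu-\nu)|\lesssim Dr$. Thus $W_1(\mu,\nu)\lesssim\Delta$, and it remains to note that $J\lesssim\log(2+1/r)$.
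\end{proof}

\subsection{Checking the conditions of Theorem \ref{theo:rigid}}

\begin{proof}[Proof of Theorem \ref{theo:inverse}]
We take $\cX=\cE$, the space $\cA$ of Section \ref{sec:model}, and $\eps,r$ as in Lemma \ref{lem:dual}. That lemma gives (A), and it gives (D) with a constant multiple of $\min(\dim S,\log N)$.

Let $m=4$ in case i) and $m=12$ in case ii). The hypothesis reads $d_H\le c\,\eps^{m+2\eta}$. By Lemma \ref{lem:compare}, $\|\mu-\nu\|_{3m}\le c'\eps^m$, where $c'\to0$ as $c\to0$. With \eqref{eq:product}, this gives the first part of (M). For the second part, $\sum_{i\le k}x_i^2$ has norm at most $\sqrt k$ in $\cA$, and $\sum_{i>k}x_i^2\le L^2k^{-2s}$ on $\cE$. Take $k=\lceil(2L^2/\eps^2)^{1/(2s)}\rceil$. Since $s\ge1/4$, we have $\sqrt k\lesssim\eps^{-2}$, and for $c$ small enough
\[
\Big|\int\|x\|^2d(\mu-\nu)\Big|\le c'\sqrt k\,\eps^4+\eps^2/2\le\eps^2 .
\]
Theorem \ref{theo:rigid} now gives i) and ii).

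For the optimality, we work on the first coordinate axis. For a small $b>0$, let
\[
S=\{-b,b\},\qquad\mu=\tfrac12(\delta_{-b}+\delta_b),\qquad\nu=\tfrac12\delta_0+\tfrac14(\delta_{-\sqrt2b}+\delta_{\sqrt2b}).
\]
On $\M(S)$, the distance $W_1$ is the distance between the means, so $\rho_S(N)\lesssim N^{-1/2}$. The first three moments of $\mu$ and $\nu$ agree, so $d_H\lesssim\|\mu-\nu\|_3\lesssim b^4$. On the other hand, $W_1(\mu,\nu)\ge b/2$. Given $0<\kappa<2$ and $c>0$, let $b$ be a small multiple of $N^{-\kappa/4}$. Then $d_H\le cN^{-\kappa}$, while $W_1/(N^{-1/2}\log N)\to\infty$.
\end{proof}

For the posterior we also need a Hellinger rate. It is proved in Appendix \ref{app:tools} by the moment matching method of \cite{GV,BG}.

\begin{proposition}\label{prop:hellinger}
For $\mu^0\in\M(\cE)$ and $b<s/(2s+2)$, the posterior mass of $\{\nu:d_H(\PP_\nu,\PP_{\mu^0})>n^{-b}\}$ tends to $0$ in $\PP_{\mu^0}$ probability.
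\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:bayes}]
Choose $\eta$ and $b$ with $a(2+\eta)<b<s/(2s+2)$. Then combine Proposition \ref{prop:hellinger} with Theorem \ref{theo:inverse} i) for $N=n^a$. For the last assertion, choose $a(6+\eta)<b$ and use ii).
\end{proof}

\section{Reconstruction in polynomial time}\label{sec:algo}

We estimate the operators of multiplication by the coordinates in $L^2(\mu)$, as in the truncated GNS construction \cite{LQ,KMWM}. For a finite mixture one would diagonalise them jointly. Here their joint spectrum may be continuous, and their estimates do not commute. We instead measure them softly, one after the other, in the sense of quantum mechanics. Soft measurements of almost commuting matrices appear in \cite{Ha}. Our analysis needs no spectral gap and no bound on the commutators.

\subsection{The algorithm}

Set
\[
N=n^{s/(3s+6)},\quad\eps=N^{-1/2},\quad K=\eps^{-1/s},\quad k=\lceil\delta^{-1/s}\rceil,\quad b=\delta/\sqrt k .
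\]
Let $\omega$ be the square root of the density of $\mathcal N(0,b^2)$. Consider the matrices indexed by $\cI_K$
\[
\Sigma_0=\int\Gamma_K\Gamma_K^\top d\mu,\qquad\Sigma_i=\int x_i\,\Gamma_K\Gamma_K^\top d\mu\quad(1\le i\le k).
\]
\begin{enumerate}
\item Form $\hat\Sigma_i$ by replacing each moment $\int x^\alpha d\mu$ by the empirical mean of $H_\alpha(Y)$.
\item Put $G=\hat\Sigma_0+2\eps^2I$. If $G$ is not positive definite, output $0$. Otherwise, put $M_i=G^{-1/2}\hat\Sigma_iG^{-1/2}$ and $v_0=G^{1/2}a_0$, where $a_0$ is the unit vector of the index $\alpha=0$.
\item For $i=1,\dots,k$, draw $z_i$ from the density $\|\omega(z_i-M_i)v_{i-1}\|^2/\|v_{i-1}\|^2$, and put $v_i=\omega(z_i-M_i)v_{i-1}$.
\item Output the projection of $z=(z_1,\dots,z_k)$ on the ball of radius $L$.
\end{enumerate}
The density in step 3 is a finite Gaussian mixture centred at the eigenvalues of $M_i$. All steps therefore take polynomial time. We call $\hat\mu$ the law of the output given the data.

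\subsection{Proof of Theorem \ref{theo:algo}}

Let $r=C_0\rho_S(N)$ be as in Lemma \ref{lem:dual}. By assumption, $\eps\le r\lesssim\delta^{3+5/(2s)}$.

\paragraph{Point 1: estimation of the matrices}
Each $\alpha\in\cI_K$ has $|\alpha|\le\log_2K$. The entry $(\alpha,\alpha')$ of $\Sigma_i$ involves a multi-index $\beta$ with $|\beta|\le2\log_2K+1$ and $\beta!\le3^{|\beta|}\alpha!\alpha'!$. By Lemma \ref{lem:compare}, the variance of its estimate is $\lesssim27^{|\beta|}/n\lesssim K^{9.6}/n$. By Lemma \ref{lem:dimension}, there are $\lesssim kK^{2.4}$ entries in all. Markov's inequality shows that
\begin{equation}\label{eq:good}
\|\hat\Sigma_i-\Sigma_i\|_{op}\le\eps^2\qquad(0\le i\le k),
\end{equation}
except with probability $\lesssim kK^{12}N^2/n=k/N\lesssim\delta$. The loss is at most $2L$, so we may assume \eqref{eq:good}. Then
\[
\Sigma_0+\eps^2I\preceq G\preceq\Sigma_0+3\eps^2I,\qquad\|G^{-1/2}\|_{op}\le1/\eps,\qquad\|M_i\|_{op}\le L .
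\]

\paragraph{Point 2: comparison with the true multiplications}
We work with complex scalars. Define $Uh=G^{-1/2}\int h\,\Gamma_K\,d\mu$ for $h\in L^2(\mu)$. This map is a contraction, since $UU^*=G^{-1/2}\Sigma_0G^{-1/2}\preceq I$. For $a$ indexed by $\cI_K$ and $\phi_a=a^\top\Gamma_K$, we have
\[
U\phi_a=G^{-1/2}\Sigma_0a,\qquad U(x_i\phi_a)=G^{-1/2}\Sigma_ia,\qquad U^*G^{1/2}a=\phi_a .
\]
Suppose that $\|h-\phi_a\|_{L^2(\mu)}\le\vartheta$ and $\eps\|a\|\le\vartheta$. Then $\|Uh-G^{1/2}a\|\le4\vartheta$ and $\|M_iG^{1/2}a-U(x_i\phi_a)\|\le\vartheta$. It follows that
\begin{equation}\label{eq:intertwine}
\|M_iUh-U(x_ih)\|+\|U^*Uh-h\|_{L^2(\mu)}\lesssim\vartheta .
\end{equation}
Let $h_t(x)=e^{\ii\langle t,x\rangle}$ for $t\in\R^k$. We apply (A) to its real and imaginary parts. We then truncate to $\cI_K$, which adds an error $\lesssim\eps\|a\|$ by Lemma \ref{lem:dimension}. Thus \eqref{eq:intertwine} holds for $h_t$ with $\vartheta\lesssim(1+\|t\|)r$.

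\paragraph{Point 3: propagation}
We have
\[
\partial_{t_i}\big(e^{-\ii t_iM_i}Uh_t\big)=\ii\,e^{-\ii t_iM_i}\big(U(x_ih_t)-M_iUh_t\big),
\]
and $e^{-\ii t_iM_i}$ is unitary. We integrate successively in $t_1,\dots,t_k$, starting from $\|U1-v_0\|\le3\eps$. With $\Phi(t):=e^{\ii t_kM_k}\cdots e^{\ii t_1M_1}v_0$, this gives $\|\Phi(t)-Uh_t\|\lesssim(1+\|t\|_1)(1+\|t\|)r$. Using \eqref{eq:intertwine} once more,
\begin{equation}\label{eq:waves}
\|U^*\Phi(t)-h_t\|_{L^2(\mu)}\lesssim\sqrt k\,(1+\|t\|)^2r .
\end{equation}

\paragraph{Point 4: the law of the output}
Let $V(z)=\omega(z_k-M_k)\cdots\omega(z_1-M_1)v_0$. The vector $z$ drawn in step 3 has density $\hat q=\|V\|^2/\|v_0\|^2$, and $\|v_0\|^2=1+2\eps^2$. Let $V_0(z)\in L^2(\mu)$ be the function $x\mapsto\prod_i\omega(z_i-x_i)$. Then $q=\|V_0\|^2$ is the density of the first $k$ coordinates of $X\sim\mu$ plus an independent $\mathcal N(0,b^2I_k)$ vector.

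The Fourier transforms of $V$ and $V_0$ are $\prod_i\hat\omega(t_i)\,\Phi(t)$ and $\prod_i\hat\omega(t_i)\,h_t$. Moreover, $|\hat\omega|^2/(2\pi)$ is the density of $\mathcal N(0,1/(4b^2))$. With $T\sim\mathcal N(0,I_k/(4b^2))$, Plancherel's identity and \eqref{eq:waves} give
\[
\Big(\int\|U^*V-V_0\|^2dz\Big)^{1/2}=\big(\EE\|U^*\Phi(T)-h_T\|^2\big)^{1/2}\lesssim\frac{k^{3/2}r}{b^2}=\frac{k^{5/2}r}{\delta^2}\lesssim\delta .
\]
By Cauchy--Schwarz, $\int|q-\|U^*V\|^2|\,dz\lesssim\delta$. Since $\hat q\ge\|U^*V\|^2/(1+2\eps^2)$, the total variation distance $\int(q-\hat q)_+$ is $\lesssim\delta+\eps^2\lesssim\delta$. The projection in step 4 is $1$-Lipschitz and fixes $\cE$. Hence
\[
W_1(\hat\mu,\mu)\le2L\int(q-\hat q)_++b\sqrt k+Lk^{-s}\lesssim\delta .
\]
This proves Theorem \ref{theo:algo}. \qed

\section{Contraction rates in deformable models}\label{sec:deform}

Only linear problems remain to be solved. By Jackson's theorem, a $1$-Lipschitz function on $\T^d$ is uniformly within $O(J^{-1/d})$ of the span of $e_1,\dots,e_J$. If the function has mean zero, the approximant has bounded $L^2$ norm. Therefore, with a constant depending on $d$,
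\begin{equation}\label{eq:jackson}
W_1(g,\tilde g)\lesssim J^{-1/d}+\Big(\sum_{j\le J}\Big|\int e_j\,d(g-\tilde g)\Big|^2\Big)^{1/2}.
\end{equation}
Given estimates of $(\int e_j\,dg)_{j\le J}$, the oracle picks a law $\tilde g$ whose coefficients are closest to them. This at most doubles their Euclidean error.

\subsection{Generic families}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Constants may depend here on $F^0$, $\varsigma$ and $d$. Since $e_j$ is bounded and $O(j)$-Lipschitz, $F$ is Lipschitz. For $j\le M$, consider the linear form
\[
\phi_{j,M}(x)=\frac{j^3}{\varsigma M}\sum_{l\le M}U_{lj}\,l^{s+3/4}x_l ,
\]
whose norm is $\lesssim j^3M^{s+1/4}$. We have
\[
\phi_{j,M}(F(t))-e_j(t)=\frac{j^3}M\sum_{l\le M}U_{lj}c_l(t),\qquad c_l=\frac{l^{s+3/4}}\varsigma F_l^0+\sum_{i\ne j}i^{-3}U_{li}e_i .
\]
The $c_l$ are independent of $(U_{lj})_l$, and $\sum_{l\le M}c_l(t)^2\lesssim M^{3/2}$. By Hoeffding's inequality, the sum over $l$ exceeds $M^{7/8}$ in modulus with probability at most $2e^{-cM^{1/4}}$. Its Lipschitz constant in $t$ is polynomial in $M$. We take a union bound over $j\le M$ and a grid of polynomial size, and apply the Borel--Cantelli lemma. Almost surely, for all large $M$ and all $j\le M$,
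\[
\sup_t|\phi_{j,M}(F(t))-e_j(t)|\le2j^3M^{-1/8}.
\]

Every $\mu\in\M(S)$ is the image under $F$ of some $g\in\M(\T^d)$. Take $M=\lceil N^{1/(2s+1)}\rceil$. The empirical mean of $\phi_{j,M}(Y)$ estimates $\int e_j\,dg$ with root mean square error
\[
\lesssim j^3\big(M^{-1/8}+M^{s+1/4}N^{-1/2}\big)\lesssim j^3M^{-1/8}.
\]
By \eqref{eq:jackson}, $\cR_S(N)\lesssim J^{-1/d}+J^4M^{-1/8}$. We conclude with $J=\lceil M^{1/40}\rceil$.
\end{proof}

\subsection{The Shape Invariant Model}

\begin{proof}[Proof of Theorem \ref{theo:sim}]
Constants may depend here on $f$. Let $S$ be the set of translates of $f$. Note that $\sum_k\lambda_k\le e^{L^2}$, so that $K_f(M)\lesssim M$ for $M\ge1$.

\medskip
\emph{Point 1: geometry of the orbit.}
We have $\|f^{-t}-f\|^2=4\sum_l|\theta_l|^2\sin^2(\pi lt)$. This is $\lesssim t^2$ because $s\ge1$. It is $\gtrsim t^2$ near $0$ because $f$ is not constant, and it vanishes only at $t=0$ in $\T$. Hence $t\mapsto f^{-t}$ is bi-Lipschitz and $\dim S<\infty$.

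Let $W=W_1(\mu_{f,g},\mu_{\tilde f,\tilde g})$. The distance between the two orbits is the Fr\'echet distance, which is therefore at most $W$. After translating $(\tilde f,\tilde g)$, we may assume $\|\tilde f-f\|\le W$. Then $W_1(\mu_{f,g},\mu_{f,\tilde g})\le2W$, and so $W_1(g,\tilde g)\lesssim W$. This proves
\begin{equation}\label{eq:pair}
d\big((f,g),(\tilde f,\tilde g)\big)\lesssim W_1(\mu_{f,g},\mu_{\tilde f,\tilde g}).
\end{equation}

\medskip
\emph{Point 2: upper bound.}
Consider the statistic
\[
\lambda_k^{-1}\int_0^1e^{2\pi\ii kt}\,e^{\langle f^{-t},Y\rangle-\|f\|^2/2}\,dt .
\]
Given $\tau$, its mean is $\lambda_k^{-1}\int_0^1e^{2\pi\ii kt}e^{\langle f^{-t},f^{-\tau}\rangle}dt=e^{2\pi\ii k\tau}$. Its second moment is at most $e^{3L^2}\lambda_k^{-2}$. Let $M=N^{1/5}$ and $K=K_f(M)$, so that $\lambda_k>1/M$ for $1\le k<K$. By \eqref{eq:jackson} and $K\lesssim M$,
\[
\rho_S(N)\lesssim\frac1K+M\sqrt{\frac KN}\lesssim\frac1{K_f(N^{1/5})} .
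\]
We apply Theorem \ref{theo:bayes} with $a=1/25<s/(12s+12)$. Since
\[
W_1(\mu_{f,g},\mu_{f_\nu,g_\nu})\le2W_1(\nu,\mu_{f,g})+1/n,
\]
statement i) follows from \eqref{eq:pair}.

\medskip
\emph{Point 3: lower bound.}
Let $k=K_f(n^3)$. Let $g^0$ be uniform and let $g^1$ have density $1+\cos(2\pi kt)$. Denote by $\lambda_k^{(u)}$ the series \eqref{eq:lambda} with an extra factor $u^j$ in its $j$-th term. By Cauchy--Schwarz,
\[
\|\mu_{f,g^0}-\mu_{f,g^1}\|_3^2=\tfrac12\lambda_k^{(3)}\le\big(\lambda_k\lambda_k^{(9)}\big)^{1/2}\lesssim n^{-3/2}.
\]
By Lemma \ref{lem:compare}, the total variation distance between the two laws of the sample tends to $0$. Since $g^0$ is invariant under translation, the test function $\cos(2\pi kt)/(2\pi k)$ gives
\[
d\big((f,g^0),(f,g^1)\big)\ge W_1(g^0,g^1)\ge\frac1{4\pi k}.
\]
Le Cam's two-point bound yields ii).

Finally, $K_f(N)$ grows at least like a power of $N$ if and only if \eqref{eq:criterion} holds. The necessity of \eqref{eq:criterion} thus follows from ii). Its sufficiency, uniformly in $g$, follows from Point 2, Theorem \ref{theo:algo} and \eqref{eq:pair}.
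\end{proof}

\section{Concluding remarks}

At a fixed noise level, ignorance of the template and of the family of deformations is never by itself the cause of a logarithmic rate for the latent law. If the minimax rate is slower than every polynomial, it is already so for the oracle.

The exponent in Theorem \ref{theo:inverse} i) is optimal as an inverse inequality. We make no such claim for Theorem \ref{theo:inverse} ii) or for Theorems \ref{theo:bayes} and \ref{theo:algo}. Accordingly, Theorem \ref{theo:sim} decides when the rate is polynomial but does not give its exact exponent. It also concerns the pair $(f,g)$: we do not claim that \eqref{eq:criterion} is necessary for the shape alone.

The prior and the algorithm use $s$ and $L$. A noise level $\sigma<1$ amounts to replacing $L$ by $L/\sigma$, and our constants grow exponentially in $L^2/\sigma^2$. It would be interesting to know whether they can be made polynomial. Lastly, the algorithm of Section \ref{sec:algo} estimates $\mu$ but does not sample from the posterior. That question of \cite{BG} is not settled here.

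\appendix

\section{Distances between Gaussian mixtures}\label{app:dist}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Norms $\|\cdot\|_{L^q}$ refer to $\gamma$. We have $p_\mu=\sum_\alpha(\int x^\alpha d\mu)H_\alpha/\alpha!$ and $\|H_\alpha\|_{L^2}^2=\alpha!$. Hence $\|p_\mu\|_{L^2}\le e^{L^2/2}$. By Jensen's inequality, $p_\nu(y)\ge e^{\langle\bar x,y\rangle-L^2/2}$, where $\bar x$ is the mean of $\nu$. Hence $\|1/p_\nu\|_{L^2}\le e^{3L^2/2}$.

Nelson's hypercontractivity theorem \cite{Ne} states that the operator $T:H_\alpha\mapsto3^{-|\alpha|/2}H_\alpha$ is a contraction from $L^{4/3}$ to $L^2$ and from $L^2$ to $L^4$. With H\"older's inequality, it gives
\begin{gather*}
\|\mu-\nu\|_{1/3}=\|T(p_\mu-p_\nu)\|_{L^2}\le\|p_\mu-p_\nu\|_{L^{4/3}}\le d_H\,\|\sqrt{p_\mu}+\sqrt{p_\nu}\|_{L^4}\lesssim d_H,\\
d_H^2\le\int\frac{(p_\mu-p_\nu)^2}{p_\nu}d\gamma\le\|p_\mu-p_\nu\|_{L^4}^2\|1/p_\nu\|_{L^2}\lesssim\|\mu-\nu\|_3^2,\\
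\EE_\mu H_\alpha(Y)^2\le\|H_\alpha\|_{L^4}^2\|p_\mu\|_{L^2}\lesssim3^{|\alpha|}\alpha! .
\end{gather*}
Finally, define $u$ by $t=3^{\eta-1}u^\eta$. H\"older's inequality for series gives $\|\mu-\nu\|_t\le\|\mu-\nu\|_{1/3}^{1-\eta}\|\mu-\nu\|_u^\eta$, and $\|\mu-\nu\|_u\le2e^{uL^2/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dimension}]
Let $\ell(\alpha)=\prod_k(2k)^{\alpha_k}$. Then
\[
|\cI_K|\le K^{1+\eta}\sum_\alpha\ell(\alpha)^{-1-\eta}=K^{1+\eta}\prod_{k\ge1}\big(1-(2k)^{-1-\eta}\big)^{-1},
\]
and the product converges. For $x\in\cE$,
\[
K^{2s}\|\Gamma(x)-\Gamma_K(x)\|^2\le\sum_\alpha\ell(\alpha)^{2s}\frac{3^{|\alpha|}x^{2\alpha}}{\alpha!}=\exp\Big(3\sum_k(2k)^{2s}x_k^2\Big)\le e^{3\cdot4^sL^2}.\qedhere
\]
\end{proof}

\section{Tools for the proof of Theorem \ref{theo:inverse} and Theorem \ref{theo:bayes}}\label{app:tools}

\subsection{Partitions of unity}

\begin{proof}[Proof of Lemma \ref{lem:partition}]
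Let $I$ be a maximal $R$-separated subset of $S$. Put $M=\lceil4(1+D)\rceil$ and $t=R/M$. Draw $T$ uniformly in $\{R+t,R+2t,\dots,2R\}$ and, independently, a uniform ordering of $I$. Assign each $x\in S$ to the first $z\in I$ with $\|x-z\|\le T$. This defines a random partition $(C_z)_{z\in I}$ of $S$ on a finite probability space.

Fix $x\in S$. List the points $z_1,z_2,\dots$ of $I$ within $3R$ of $x$ by increasing distance $d_i$. There are at most $e^D$ of them. Consider the first point, in the random order, within $T+t$ of $x$. If it is within $T-t$ of $x$, its cell contains every point of $S$ within $t$ of $x$. Otherwise it is some $z_i$ with $T\in[d_i-t,d_i+t)$, and it precedes $z_1,\dots,z_{i-1}$. This has probability at most
\[
\sum_{i\le e^D}\frac2M\cdot\frac1i\le\frac{2(1+D)}M\le\frac12 .
\]

Let $\chi_z(x)=\min(1,\mathrm{dist}(x,S\setminus C_z)/t)$. These functions are $1/t$-Lipschitz and vanish outside $C_z$. By the above, $Z:=\EE\sum_z\chi_z^2=\EE\max_z\chi_z^2$ takes its values in $[1/2,1]$, and it is $2/t$-Lipschitz. We use one block for each outcome of the draw, with $\pi_B$ its probability. In that block, the function with centre $z$ is $\sqrt{\pi_B}\,\chi_z/\sqrt Z$. These functions have all the required properties.
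\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vector}]
Fix a block $B$. For $\varsigma\in\{-1,1\}^B$, the function $h_\varsigma=\sum_{a\in B}\varsigma_a\psi_a/\sqrt{\pi_B}$ is bounded by $2$. It is $2\Lambda$-Lipschitz, because at most two terms contribute to a difference $h_\varsigma(x)-h_\varsigma(y)$. By (A), there is $\phi_\varsigma\in\cA$ with $\sup_S|\phi_\varsigma-h_\varsigma|\le2\Lambda r$ and $\|\phi_\varsigma\|_\cA\le2\Lambda r/\eps+2$.

With $\varsigma$ uniform, put $u_a=\sqrt{\pi_B}\,\EE[\varsigma_a\phi_\varsigma]$, and note that $\psi_a=\sqrt{\pi_B}\,\EE[\varsigma_ah_\varsigma]$. Bessel's inequality, applied at each $x\in S$ and then in $\cA$, gives
\[
\sum_{a\in B}(u_a-\psi_a)^2(x)\le\pi_B\,\EE(\phi_\varsigma-h_\varsigma)^2(x),\qquad\sum_{a\in B}\|u_a\|_\cA^2\le\pi_B\,\EE\|\phi_\varsigma\|_\cA^2 .
\]
It remains to sum over the blocks. Setting $u_a=0$ when $\psi_a=0$ identically can only decrease both sums.
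\end{proof}

\subsection{Entropy and prior mass}

\begin{proof}[Proof of Proposition \ref{prop:hellinger}]
We use the following case of \cite[Theorem 2.1]{GGV}. Let $\eps_n\to0$ with $n\eps_n^2\to\infty$. Suppose that the logarithm of the Hellinger $\eps_n$-packing number of the model is at most $n\eps_n^2$. Suppose also that the prior gives mass at least $e^{-n\eps_n^2}$ to the set where $\EE_{\mu^0}\log(p_{\mu^0}/p_\nu)$ and $\EE_{\mu^0}\log^2(p_{\mu^0}/p_\nu)$ are at most $\eps_n^2$. Then the posterior mass of $\{d_H\ge M\eps_n\}$ tends to $0$ in probability, for $M$ large enough.

Since $\log u\le u-1$ and $\log^2u\le(u-1)^2/u$, both expectations are at most $\int(p_{\mu^0}-p_\nu)^2/p_\nu\,d\gamma$. By Lemma \ref{lem:compare}, it is therefore enough to work with $\|\cdot\|_3$. Let $\eps$ be small, $\eta>0$ and $K=\eps^{-1/s}$.

\emph{Entropy.} By Lemma \ref{lem:dimension}, the vectors $\int\Gamma d\nu$ lie within $C\eps$ of a ball of bounded radius in dimension $|\cI_K|$. Their entropy at scale $C\eps$ is thus $\lesssim\eps^{-(1+\eta)/s}\log(1/\eps)$.

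\emph{Prior mass.} By Carath\'eodory's theorem, some $\mu'=\sum_{i\le M}w_i\delta_{x_i}\in\M(\cE)$, with $M\le|\cI_K|+1$ and $w_i>0$, has $\int\Gamma_Kd\mu'=\int\Gamma_Kd\mu^0$. Then $\|\mu'-\mu^0\|_3\lesssim\eps$.

Let $k=\lceil K\rceil$, and let $x^{(k)}$ be the truncation of $x\in\cE$ to $k$ coordinates. The set $(1-\eps)x^{(k)}+\eps\cE_k$ lies in $\cE_k$, is within $3L\eps$ of $x$, and has relative volume $\eps^k$. The base measure therefore gives mass at least $(\eps/2)^k$ to the ball of radius $3L\eps$ around $x$.

By the stick-breaking representation \cite{Se}, $\nu=\sum_iV_i\prod_{l<i}(1-V_l)\,\delta_{Z_i}$. Here the $V_i$ are uniform on $[0,1]$, the $Z_i$ follow the base measure, and all are independent. Let $v_i=w_i/(w_i+\dots+w_M)$. Consider the event that $|V_i-v_i|\le\eps/M^2$ and $\|Z_i-x_i\|\le3L\eps$ for all $i\le M$. On it, each of the first $M$ weights is within $\eps/M$ of $w_i$, so the others sum to at most $\eps$. Hence $\|\nu-\mu^0\|_3\lesssim\eps$. For small $\eps$, this event has probability at least
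\[
(\eps/M^2)^M(\eps/2)^{kM}\ge\exp\big(-\eps^{-(2+2\eta)/s}\big).
\]
Both conditions thus hold with $\eps_n=n^{-b'}$, for any $b'\in(b,s/(2s+2))$ with $b'>0$, once $\eta$ is small enough.
\end{proof}

\end{document}
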